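\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A compactness proof of the three-dimensional dispersive bound
for almost critical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Goldberg's dispersive estimate for $H=-\Delta+V$,
where $V\in L^p(\R^3)\cap L^q(\R^3)$, $p<\frac32<q$, and zero is neither an
eigenvalue nor a resonance. The main step is a supremum-norm inequality for
retarded potentials, obtained from the Arzel\`a--Ascoli theorem. All energies
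are treated at once. The proof needs neither a Wiener inversion theorem nor
any decay of the free resolvent at high energy.
\end{abstract}

\section{Introduction}

A solution of the free Schr\"odinger equation in $\R^3$ with initial data $f$
is bounded at time $t$ by $(4\pi|t|)^{-3/2}\|f\|_1$, as one reads off from the
Gaussian kernel of the propagator. Once a real potential $V$ is added, there is
no such formula, and $H=-\Delta+V$ may have bound states. The following theorem
of Goldberg~\cite{Gol} says that the decay persists on the absolutely
continuous subspace. The purpose of this paper is to prove it more simply.

\begin{theorem}\label{thm:main}
Let $V\in L^p(\R^3)\cap L^q(\R^3)$ be real-valued, with $p<\frac32<q$. If
$H=-\Delta+V$ has no eigenvalue and no resonance at zero, then
\begin{equation}\label{eq:main}
\big\|e^{itH}P_{ac}(H)\big\|_{1\to\infty}\les |t|^{-\frac32}.
\end{equation}
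\end{theorem}

Resonances are defined in Section~\ref{sec:fixed}. The operator $H$ is given by
its quadratic form on $H^1(\R^3)$. Since $V\in L^{3/2}$ is relatively form
compact, the negative spectrum consists of isolated eigenvalues.

The first bound of the form \eqref{eq:main} is due to Journ\'e, Soffer, and
Sogge~\cite{JSS}. Their assumptions were relaxed by Yajima~\cite{Yaj} and by
Goldberg and Schlag~\cite{GS1}, and Rodnianski and Schlag~\cite{RS} treated
small potentials in a scale-invariant class. The proof of
Theorem~\ref{thm:main} in~\cite{Gol} sums the Born series at high energies,
using the Kenig--Ruiz--Sogge inequality and complex interpolation, and covers
the low energies by local Neumann series. The simplest earlier proof known to
us is that of Beceanu and Goldberg~\cite{BG1}, which also reaches a
scaling-critical class. It rests on an operator-valued Wiener theorem, whose
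proof again constructs one inverse at high energy and patches together local
inverses elsewhere. To verify the hypotheses of that theorem, they use the
Agmon--H\"ormander decay estimate for the free resolvent.

We replace both the inversion theorem and the verification of its hypotheses
by the compactness argument of Section~\ref{sec:time}. Beyond textbook
analysis, the only result we quote is the absence of positive eigenvalues, due
to Ionescu and Jerison. It is also quoted in~\cite{Gol}, and in~\cite{BG1} its
conclusion is part of the hypothesis.

\begin{theorem}[{\cite[Theorem 2.1]{IJ}; see also \cite[Theorem 2]{GS2}}]
\label{thm:IJ}
Let $V\in L^{3/2}(\R^3)$ be real-valued and let $E>0$. If $\phi\in H^1(\R^3)$
satisfies $(-\Delta+V)\phi=E\phi$ in the sense of distributions, then $\phi=0$.
\end{theorem}

\subsection{Resolvent Identities}

Throughout, $\la f,g\ra=\int fg\,dx$ is the \emph{bilinear} pairing. We write
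$C_c$, $C_0$, $C_b$ for the continuous functions that are compactly supported,
vanishing at infinity, and bounded, respectively. For $\Im\lambda\ge0$ let
$G(\lambda)$ be the operator with the symmetric kernel
\[
G(\lambda)(x,y)=\frac{e^{i\lambda|x-y|}}{4\pi|x-y|}.
\]
When $\Im\lambda>0$ this is the free resolvent $(-\Delta-\lambda^2)^{-1}$, and
it maps $L^1$ to $L^2$. Differentiating the kernel in $\lambda$ gives
\begin{equation}\label{eq:Lip}
|G(\lambda)(x,y)-G(\mu)(x,y)|\le\frac{|\lambda-\mu|}{4\pi},
\qquad \Im\lambda,\ \Im\mu\ge0 .
\end{equation}
The first resolvent identity, in the form
\begin{equation}\label{eq:res}
(\lambda^2-\mu^2)\la G(\lambda)f,G(\mu)g\ra
=\big\la[G(\lambda)-G(\mu)]f,g\big\ra,
\qquad \Im\lambda,\ \Im\mu>0,
\end{equation}
therefore extends from $L^1\cap L^2$ to all $f,g\in L^1$.

Now introduce a time variable $\rho$, dual to $\lambda$, and define the
retarded potential of $u\in C_b(\R\times\R^3)$ by
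\[
Su(\rho,x)=\int_{\R^3}\frac{V(y)}{4\pi|x-y|}\,u(\rho-|x-y|,y)\,dy .
\]
This one operator contains the whole family $G(\lambda)V$, because
\begin{equation}\label{eq:mode}
S\big(e^{-i\lambda\rho}\phi(x)\big)=e^{-i\lambda\rho}\,G(\lambda)V\phi(x),
\qquad \lambda\in\R,\quad \phi\in C_b(\R^3).
\end{equation}
The dispersive bound will follow from two applications of the next inequality.

\begin{theorem}\label{thm:wave}
Under the hypotheses of Theorem~\ref{thm:main} there is $M<\infty$ such that
\begin{equation}\label{eq:wave}
\|u\|_\infty\le M\|(I+S)u\|_\infty
\qquad\text{for all } u\in C_b(\R\times\R^3).
\end{equation}
\end{theorem}

This is in essence the dual of the $L^1$ bounds in \cite[Theorem~2]{Gol} and
\cite[Theorem~2]{BG1}, and the transposed kernel of $S$ appears in
\cite{BG1,BG2}. What is new is the proof. If \eqref{eq:wave} fails, compactness
yields a nonzero bounded solution of $u+Su=0$. A second use of compactness
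yields one of the form $e^{-i\lambda\rho}\phi(x)$, and then $\phi$ is an
eigenfunction or a resonance. Both steps have classical models. Passing to a
limit of translates is the method of Favard and of the theory of limit
operators, see~\cite{CL}. Finding an exponential in the closed span of the
translates of a bounded function is Beurling's approach to Wiener's Tauberian
theorem~\cite{Beu}. No theorem from these sources is used.

Section~\ref{sec:fixed} rules out the solutions $e^{-i\lambda\rho}\phi(x)$.
Section~\ref{sec:time} proves Theorem~\ref{thm:wave}, and
Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. The hypotheses of
Theorem~\ref{thm:main} are in force from now on.

\section{The Fixed-Energy Problem}\label{sec:fixed}

\begin{definition}
Zero is a resonance of $H$ if $\phi+G(0)V\phi=0$ has a solution
$\phi\notin L^2$ such that $(1+|x|)^{-\beta}\phi\in L^2$ for every
$\beta>\frac12$.\footnote{The definition in~\cite{Gol} is printed with the
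factors $V$ and $G(0)$ in the other order. It is applied there to
$\phi=G(0)g$, where $g\in L^1$ and $g+VG(0)g=0$, in agreement with the present
definition and with~\cite{BG1}.}
\end{definition}

The aim of this section is the following known statement, for which we include
a full proof.

\begin{theorem}\label{thm:fixed}
For every real $\lambda$, the operator $I+G(\lambda)V$ is invertible on
$L^\infty$, and $I+VG(\lambda)$ is invertible on $L^1$.
\end{theorem}

\subsection{Elementary Properties of $G(\lambda)V$}

Set
\[
\kappa_x(a)=\frac{V(x+a)}{4\pi|a|},\qquad
\|V\|_\K=\sup_{x\in\R^3}\|\kappa_x\|_1 .
\]
The latter is the global Kato norm, divided by $4\pi$. By Fubini's theorem,
$G(\lambda)V$ on $L^\infty$ is the Banach space adjoint of $VG(\lambda)$ on
$L^1$, and both have norm at most $\|V\|_\K$.

\begin{proposition}\label{prop:basic}
The potential $V$ is a limit of functions in $C_c$ in the norm $\|\cdot\|_\K$.
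Moreover:
\begin{enumerate}
\item[(a)] The map $x\mapsto\kappa_x$ belongs to $C_0(\R^3;L^1(\R^3))$. In
particular it is uniformly continuous.
\item[(b)] For $\Im\lambda\ge0$, the operator $G(\lambda)V$ is compact from
$L^\infty$ to $C_0$, and it is norm continuous in $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $1<p<q<\infty$. Since $|a|^{-1}$ lies in $L^{q'}$ on the unit ball
and in $L^{p'}$ outside it, $\|V\|_\K\les\|V\|_p+\|V\|_q$. The first claim
follows from the density of $C_c$ in $L^p\cap L^q$.

Properties (a) and (b) pass to limits in $\|\cdot\|_\K$, so let $V\in C_c$. Then
(a) follows from dominated convergence and the bound
$\|\kappa_x\|_1=O(|x|^{-1})$. By (a) and the continuity of translation in $L^1$,
the kernel $e^{i\lambda|y-x|}\kappa_x(y-x)$ of $G(\lambda)V$ is also a $C_0$
function of $x$ with values in $L^1(dy)$. The Arzel\`a--Ascoli theorem gives
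compactness. Finally, \eqref{eq:Lip} bounds the norm of $G(\lambda)V-G(\mu)V$ by
$|\lambda-\mu|\,\|V\|_1/4\pi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}

The scheme is Agmon's~\cite{Agm}. The bound \eqref{eq:L2} below, and the
subtraction that proves it, come from \cite[Proposition~12]{GS2}; we shorten
the computation by using \eqref{eq:res}.

\begin{proof}
By the Fredholm alternative and duality, it suffices to show that a bounded
solution of $\phi+G(\lambda)V\phi=0$ vanishes. Put $g=V\phi$, so that
$\phi=-G(\lambda)g$.

First we check that $g\in L^1$. Write $V=V_1+W$ with $V_1\in C_c$ and
$\|W\|_\K\le\frac12$, and abbreviate $G=G(\lambda)$. Then
$(I+GW)\phi=-GV_1\phi$, so $\phi=-\sum_{k\ge0}(-GW)^kGV_1\phi$, with uniform
convergence. Multiplying by $V$ gives
\[
\|g\|_1\le\sum_{k\ge0}\|VG(WG)^kV_1\phi\|_1\le2\|V\|_\K\|V_1\phi\|_1<\infty .
\]
Hence $g\in L^1\cap L^{3/2}\subset L^{6/5}\subset H^{-1}$. We also have
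$(-\Delta-\lambda^2)\phi=-g$. Thus, if $\phi\in L^2$, then $\phi\in H^1$ and
$H\phi=\lambda^2\phi$.

Suppose $\lambda=0$. For $\beta>\frac12$ the function
$(1+|x|)^{-\beta}|x-y|^{-1}$ is bounded in $L^2(dx)$, uniformly in $y$. So
$(1+|x|)^{-\beta}\phi\in L^2$ by Minkowski's inequality. As zero is neither an
eigenvalue nor a resonance, $\phi=0$.

Suppose $\lambda\ne0$. Since $\overline{G(\mu)g}=G(-\bar\mu)\bar g$, identity
\eqref{eq:res} gives, for $\eps>0$,
\[
4i\lambda\eps\,\|G(\lambda+i\eps)g\|_2^2
=\big\la[G(\lambda+i\eps)-G(-\lambda+i\eps)]g,\bar g\big\ra .
\]
At $\eps=0$ the right side equals
\[
\la G(\lambda)g,\bar g\ra-\la g,\overline{G(\lambda)g}\ra
=-\la\phi,V\bar\phi\ra+\la V\phi,\bar\phi\ra=0,
\]
the integrals being absolutely convergent because $G(0)|g|$ is bounded. By
\eqref{eq:Lip}, the right side therefore has modulus at most
$\eps\|g\|_1^2/2\pi$, and
\begin{equation}\label{eq:L2}
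\|G(\lambda+i\eps)g\|_2^2\le\frac{\|g\|_1^2}{8\pi|\lambda|}.
\end{equation}
As $\eps\to0$, $G(\lambda+i\eps)g\to-\phi$ uniformly by
Proposition~\ref{prop:basic}(b). Fatou's lemma gives $\phi\in L^2$, and
Theorem~\ref{thm:IJ} gives $\phi=0$.
\end{proof}

\section{The Time-Dependent Problem}\label{sec:time}

This section contains the proof of Theorem~\ref{thm:wave}. Let $X$ be the
complex Banach space $C_b(\R\times\R^3)$, and let
$\tau_hu(\rho,x)=u(\rho+h,x)$. We have
\[
Su(\rho,x)=\int_{\R^3}\kappa_x(a)\,u(\rho-|a|,x+a)\,da .
\]
By Proposition~\ref{prop:basic}(a) and dominated convergence, $S$ is a bounded
operator on $X$, and it preserves bounded pointwise convergence of sequences.
It commutes with every $\tau_h$.

\subsection{Equicontinuity}

The kernel of $S$ is a singular measure on a light cone. Sums of two vectors on
the cone fill its interior, however, and so the kernel of $S^2$ is an integrable
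function. Such kernels can be computed by integrating over ellipsoids, as
in~\cite{BK}, but we need no formula.

\begin{lemma}\label{lem:equi}
The functions $S^2u$, with $u\in X$ and $\|u\|_\infty\le1$, are uniformly
equicontinuous on $\R\times\R^3$. They tend to zero as $|x|\to\infty$, uniformly
in $\rho$ and $u$.
\end{lemma}

\begin{proof}
Write $\xi=(\rho,x)$. Then
\[
S^2u(\xi)=\iint_{\R^6}k_x(a,b)\,u\big(\xi+\Phi(a,b)\big)\,da\,db,
\]
where $k_x(a,b)=\kappa_x(a)\kappa_{x+a}(b)$ and $\Phi(a,b)=(-|a|-|b|,\,a+b)$.
The inequalities
\[
\|k_x\|_1\le\|V\|_\K\|\kappa_x\|_1,\qquad
\|k_{x+v}-k_x\|_1\le2\|V\|_\K\sup_y\|\kappa_{y+v}-\kappa_y\|_1
\]
show that $x\mapsto k_x$ belongs to $C_0(\R^3;L^1(\R^6))$.

On the open set of full measure where $a$ and $b$ are linearly independent,
$\Phi:\R^6\to\R^4$ is a submersion. Indeed, the component $a+b$ has rank three,
and the derivative of $\Phi$ in the direction $(v,-v)$ is
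$\big((\frac b{|b|}-\frac a{|a|})\cdot v,\,0\big)$, which is nonzero for some
$v$. A submersion is a projection in suitable local coordinates, so the preimage
under $\Phi$ of a null set is null. By the Radon--Nikodym theorem, push-forward
of measures under $\Phi$ is therefore a linear contraction from $L^1(\R^6)$ to
$L^1(\R^4)$. If $K_x$ is the image of $k_x$, then $x\mapsto K_x$ belongs to
$C_0(\R^3;L^1(\R^4))$, and
\[
S^2u(\xi)=\int_{\R^4}K_x(\zeta)\,u(\xi+\zeta)\,d\zeta .
\]
Thus $|S^2u(\xi)|\le\|K_x\|_1$, which proves the second claim. For
$\xi+\eta=(\rho',x')$ we get
\[
|S^2u(\xi+\eta)-S^2u(\xi)|\le\|K_{x'}-K_x\|_1+\|K_x(\cdot-\eta)-K_x\|_1 .
\]
Both terms tend to zero with $\eta$, uniformly in $x$. For the first, this is
the uniform continuity of $x\mapsto K_x$. For the second, it holds because the
set $\{K_x:x\in\R^3\}$ is relatively compact in $L^1(\R^4)$.
\end{proof}

Let $N=\{u\in X:u+Su=0\}$. This is a closed subspace, invariant under all
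$\tau_h$.

\begin{corollary}\label{cor:limit}
Suppose $u_n\in X$, $\|u_n\|_\infty=1$, and $\|(I+S)u_n\|_\infty\to0$. Then there
are times $\rho_n$ such that a subsequence of $\tau_{\rho_n}u_n$ converges
locally uniformly to a nonzero element of $N$.
\end{corollary}

\begin{proof}
Choose $(\rho_n,x_n)$ with $|u_n(\rho_n,x_n)|\ge\frac12$ and put
$v_n=\tau_{\rho_n}u_n$. Then $v_n-S^2v_n=(I-S)(I+S)v_n$ tends to zero uniformly.
By Lemma~\ref{lem:equi} the points $x_n$ are bounded. By the same lemma and the
Arzel\`a--Ascoli theorem, along a subsequence $x_n\to x_*$ and $v_n\to u\in X$
locally uniformly. The limit satisfies $|u(0,x_*)|\ge\frac12$ and $u+Su=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wave}}

We use two standard facts about a nonzero complex Banach space, for which see
\cite[Chapters I and IV]{EN}. A norm continuous one-parameter group of operators
has the form $e^{hD}$ with $D$ bounded. Every bounded operator has an
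approximate eigenvalue, namely any boundary point of its spectrum.

\begin{proof}
Suppose that \eqref{eq:wave} holds for no $M$. Then $N\ne\{0\}$ by
Corollary~\ref{cor:limit}. Every $u\in N$ equals $S^2u$, so Lemma~\ref{lem:equi}
gives $\|\tau_h-I\|_{N\to N}\to0$ as $h\to0$. Hence $\tau_h=e^{hD}$ on $N$ with
$D$ bounded, and there are a complex number $\mu$ and unit vectors $u_n\in N$
with $(D-\mu)u_n\to0$. For each fixed $h$ it follows that
\[
\tau_hu_n-e^{h\mu}u_n=\int_0^he^{(h-s)\mu}\tau_s(D-\mu)u_n\,ds\longrightarrow0
\quad\text{in }X.
\]
This remains true when each $u_n$ is replaced by a time translate. A second
application of Corollary~\ref{cor:limit} thus gives a nonzero $u\in N$ with
$\tau_hu=e^{h\mu}u$ for all $h$. That is, $u(\rho,x)=e^{\mu\rho}\phi(x)$ with
$\phi$ bounded and nonzero. Since $u$ is bounded on the whole time axis,
$\mu=-i\lambda$ with $\lambda$ real. Now \eqref{eq:mode} gives
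$\phi+G(\lambda)V\phi=0$, contrary to Theorem~\ref{thm:fixed}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

As in~\cite{Gol}, we integrate by parts once in Stone's formula and factor the
derivative of the resolvent. Working with complex time makes an energy cutoff
unnecessary.

By Theorem~\ref{thm:fixed} and Proposition~\ref{prop:basic}(b), the operator
$T(\lambda)=(I+VG(\lambda))^{-1}$ on $L^1$ exists and is norm continuous for
$\lambda$ in a neighborhood $\Omega$ of $\R$ in the closed upper half-plane. We
write $f_\lambda=T(\lambda)f$. The adjoint $(I+G(\lambda)V)^{-1}$ preserves
$C_b(\R^3)$, because $G(\lambda)V$ takes values in $C_0$. For real $\lambda$ its
norm on $C_b$ is at most $M$, by \eqref{eq:mode} and \eqref{eq:wave}. Hence
\begin{equation}\label{eq:unif}
\|f_\lambda\|_1\le M\|f\|_1,\qquad\lambda\in\R .
\end{equation}
Superposing the exponentials in \eqref{eq:mode} gives more.

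\begin{lemma}\label{lem:transfer}
Let $F(\lambda,x)$ be continuous on $\R\times\R^3$, with
$\int_\R\|F(\lambda,\cdot)\|_\infty\,d\lambda<\infty$, and let
$\widehat F(\rho,x)=\int_\R e^{-i\lambda\rho}F(\lambda,x)\,d\lambda$. Then for all
$f\in L^1$,
\[
\Big|\int_\R\la f_\lambda,F(\lambda,\cdot)\ra\,d\lambda\Big|
\le M\|f\|_1\|\widehat F\|_\infty .
\]
\end{lemma}

\begin{proof}
Multiplying $F$ by a continuous cutoff in $x$ with values in $[0,1]$ does not
increase the right side. By \eqref{eq:unif} and dominated convergence, we may
therefore assume that $F$ vanishes for $x$ outside a fixed ball. Then
$F(\lambda,\cdot)$ and $U(\lambda,\cdot)=(I+G(\lambda)V)^{-1}F(\lambda,\cdot)$
are continuous, integrable functions of $\lambda$ with values in $C_b(\R^3)$. So
$\widehat U\in X$, and $(I+S)\widehat U=\widehat F$ by \eqref{eq:mode} and
Fubini's theorem. The integral to be estimated equals
$\la f,\widehat U(0,\cdot)\ra$, and
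$\|\widehat U\|_\infty\le M\|\widehat F\|_\infty$ by Theorem~\ref{thm:wave}.
\end{proof}

Fix $f,g\in C_c(\R^3)$ and set $r(\lambda)=\la f_\lambda,G(\lambda)g\ra$. By
\eqref{eq:Lip} and \eqref{eq:unif}, and since
$\|G(\lambda)g\|_\infty\le\|g\|_\K$, this function is continuous on $\Omega$ and
bounded on $\R$.

\begin{lemma}\label{lem:deriv}
If $\lambda\in\Omega$ and $\lambda^2\notin\R$, then
$r(\lambda)=\la(H-\lambda^2)^{-1}f,g\ra$. On the real line $r$ has the bounded
continuous derivative
\begin{equation}\label{eq:deriv}
r'(\lambda)=\frac{i}{4\pi}\iint_{\R^6}e^{i\lambda|x-y|}
f_\lambda(x)\,g_\lambda(y)\,dx\,dy .
\end{equation}
\end{lemma}

\begin{proof}
The function $w=(H-\lambda^2)^{-1}f$ lies in $H^1\subset L^3$, so $h=f-Vw$ lies
in $L^1$. From $(-\Delta-\lambda^2)w=h$ we get $w=G(\lambda)h$, and hence
$(I+VG(\lambda))h=f$. Thus $w=G(\lambda)f_\lambda$, which proves the first claim.

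Since $V$ is real, the resolvent of $H$ is symmetric for the bilinear pairing.
If also $\mu\in\Omega$ and $\mu^2\notin\R$, the first resolvent identity for $H$,
followed by \eqref{eq:res}, gives
\[
r(\lambda)-r(\mu)=(\lambda^2-\mu^2)\la G(\lambda)f_\lambda,G(\mu)g_\mu\ra
=\big\la[G(\lambda)-G(\mu)]f_\lambda,g_\mu\big\ra .
\]
By continuity, the two outer expressions agree for real $\lambda$ and $\mu$ as
well. Divide by $\lambda-\mu$ and let $\mu\to\lambda$. The difference quotients
of the kernel are bounded, by \eqref{eq:Lip}, and $g_\mu\to g_\lambda$ in $L^1$.
Dominated convergence yields \eqref{eq:deriv} and the continuity of $r'$, and
\eqref{eq:unif} shows that $r'$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:deriv}, $\la(H-E\mp i\eps)^{-1}f,g\ra\to r(\pm\sqrt E)$ as
$\eps\downarrow0$, locally uniformly in $E>0$. Stone's formula shows that the
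spectral measure associated with $f$ and $g$ has the density
$(2\pi i)^{-1}[r(\sqrt E)-r(-\sqrt E)]$ on $(0,\infty)$. The spectrum in
$(-\infty,0]$ is countable, so $P_{ac}(H)$ is the spectral projection onto
$(0,\infty)$. For $\Re z>0$, substitute $E=\lambda^2$ and integrate by parts:
\begin{align*}
\la e^{-zH}P_{ac}(H)f,g\ra
&=\frac1{\pi i}\int_\R e^{-z\lambda^2}\lambda\,r(\lambda)\,d\lambda
=\frac1{2\pi iz}\int_\R e^{-z\lambda^2}r'(\lambda)\,d\lambda\\
&=\frac1{8\pi^2z}\int_\R\la f_\lambda,F(\lambda,\cdot)\ra\,d\lambda,
\end{align*}
where $F(\lambda,x)=e^{-z\lambda^2}\int e^{i\lambda|x-y|}g_\lambda(y)\,dy$.
Lemma~\ref{lem:transfer} bounds the last integral by
$M\|f\|_1\|\widehat F\|_\infty$.

For fixed $(\rho,x)$, the number $\widehat F(\rho,x)$ is an integral of the same
kind:
\[
\widehat F(\rho,x)=\int_\R\la g_\lambda,F_1(\lambda,\cdot)\ra\,d\lambda,
\qquad F_1(\lambda,y)=e^{-z\lambda^2+i\lambda(|x-y|-\rho)} .
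\]
The Gaussian integral
\[
\widehat{F_1}(\sigma,y)=\sqrt{\pi/z}\;e^{-(|x-y|-\rho-\sigma)^2/(4z)}
\]
has modulus at most $\sqrt{\pi/|z|}$, because $\Re(1/z)>0$. Using
Lemma~\ref{lem:transfer} once more, we find
$\|\widehat F\|_\infty\le M\|g\|_1\sqrt{\pi/|z|}$. Altogether,
\[
\big|\la e^{-zH}P_{ac}(H)f,g\ra\big|\le M^2(4\pi|z|)^{-\frac32}\|f\|_1\|g\|_1 .
\]
Take $z=\eps-it$ and let $\eps\downarrow0$. By the spectral theorem and the
density of $C_c$ in $L^1\cap L^2$,
\[
\big\|e^{itH}P_{ac}(H)\big\|_{1\to\infty}\le M^2(4\pi|t|)^{-\frac32}.\qedhere
\]
\end{proof}

\noindent{\bf Remark.}
The exponents $p$ and $q$ served only to ensure that $V\in L^{3/2}$ and that $V$
is a limit of $C_c$ functions in the Kato norm. The proof therefore applies
unchanged to the scaling-critical Lorentz space $L^{3/2,1}(\R^3)$, a case covered
by~\cite{BG1}. Being an argument by contradiction, it gives no explicit bound
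for $M$.

\begin{thebibliography}{99}

\bibitem{Agm}
S.~Agmon, \emph{Spectral properties of Schr\"odinger operators and scattering
theory}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{2} (1975), 151--218.

\bibitem{BG1}
M.~Beceanu and M.~Goldberg, \emph{Schr\"odinger dispersive estimates for a
scaling-critical class of potentials}, Comm. Math. Phys. \textbf{314} (2012),
471--481. arXiv:1009.5285.

\bibitem{BG2}
M.~Beceanu and M.~Goldberg, \emph{Strichartz estimates and maximal operators for
the wave equation in $\R^3$}, J. Funct. Anal. \textbf{266} (2014), 1476--1510.
arXiv:1212.0568.

\bibitem{BK}
M.~Beceanu and H.-K.~Kwon, \emph{Decay estimates for Schr\"odinger's equation
with magnetic potentials in three dimensions}, arXiv:2411.11787.

\bibitem{Beu}
A.~Beurling, \emph{Un th\'eor\`eme sur les fonctions born\'ees et uniform\'ement
continues sur l'axe r\'eel}, Acta Math. \textbf{77} (1945), 127--136.

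\bibitem{CL}
S.~N.~Chandler-Wilde and M.~Lindner, \emph{Limit operators, collective
compactness, and the spectral theory of infinite matrices}, Mem. Amer. Math.
Soc. \textbf{210} (2011). arXiv:1005.0166.

\bibitem{EN}
K.-J.~Engel and R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution
Equations}, Graduate Texts in Mathematics 194, Springer, 2000.

\bibitem{Gol}
M.~Goldberg, \emph{Dispersive bounds for the three-dimensional Schr\"odinger
equation with almost critical potentials}, Geom. Funct. Anal. \textbf{16}
(2006), 517--536. arXiv:math/0409327.

\bibitem{GS1}
M.~Goldberg and W.~Schlag, \emph{Dispersive estimates for Schr\"odinger
operators in dimensions one and three}, Comm. Math. Phys. \textbf{251} (2004),
157--178.

\bibitem{GS2}
M.~Goldberg and W.~Schlag, \emph{A limiting absorption principle for the
three-dimensional Schr\"odinger equation with $L^p$ potentials}, Int. Math. Res.
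Not. (2004), no.~75, 4049--4071. arXiv:math/0312319.

\bibitem{IJ}
A.~D.~Ionescu and D.~Jerison, \emph{On the absence of positive eigenvalues of
Schr\"odinger operators with rough potentials}, Geom. Funct. Anal. \textbf{13}
(2003), 1029--1081.

\bibitem{JSS}
J.-L.~Journ\'e, A.~Soffer, and C.~D.~Sogge, \emph{Decay estimates for
Schr\"odinger operators}, Comm. Pure Appl. Math. \textbf{44} (1991), 573--604.

\bibitem{RS}
I.~Rodnianski and W.~Schlag, \emph{Time decay for solutions of Schr\"odinger
equations with rough and time-dependent potentials}, Invent. Math. \textbf{155}
(2004), 451--513.

\bibitem{Yaj}
K.~Yajima, \emph{The $W^{k,p}$-continuity of wave operators for Schr\"odinger
operators}, J. Math. Soc. Japan \textbf{47} (1995), 551--581.

\end{thebibliography}

\end{document}
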